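\documentclass[11pt,oneside,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\title{Connected Embeddings of Hypergraph Factorizations by Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian recently proved two theorems on embedding a factorization of
$\lambda K_m^h$ in a factorization of $\lambda K_n^h$ with color-dependent
degrees. First, any embedding can be replaced by one that has the fewest
possible components in all colors at once, with no increase in multiplicity
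spread or in any convex sum of multiplicities. Second, the divisibility and
degree-sum conditions guarantee an embedding when $n\ge\max\{2,h-1\}m$.
The original proofs rest on a general theorem about connected fair detachments.

We give short, self-contained proofs of both theorems. Edges are redistributed
between two vertices at a time, and the only tool needed for this is that a
union of two matchings is a bipartite graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n>m\ge h\ge2$ and $\lambda\ge1$ are integers, and
$[k]=\{1,\dots,k\}$. The hypergraph $\lambda K_n^h$ has as its edges $\lambda$
copies of each $h$-subset of an $n$-set. A \emph{factorization} is a coloring
of the edges in which each color class, viewed as a spanning subhypergraph,
is regular.

We are given a factorization $\cG=\{G_1,\dots,G_k\}$ of $\lambda K_m^h$, with
$G_i$ of degree $r_i\ge0$, and positive integers $s_i\ge r_i$. The colors with
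$r_i=0$ are those that will appear only in the larger hypergraph.
An \emph{embedding} is a factorization $\cF=\{F_1,\dots,F_k\}$ of
$\lambda K_n^h$ that agrees with $\cG$ on $\lambda K_m^h$ and has $F_i$ of
degree $s_i$. Let $c(F_i)$ be the number of components of $F_i$, let
$\mult_{F_i}(e)$ be the number of copies of the $h$-set $e$ in $F_i$, and
define the \emph{spread}
\[
 \spr(F_i)=\max\nolimits_e\mult_{F_i}(e)-\min\nolimits_e\mult_{F_i}(e),
\]
where $e$ ranges over all $h$-sets of vertices. Put
\[
 \kappa_i=
 \begin{cases}
  n/h,& s_i=1,\\
  c(G_i)+1,& s_i\ge2,\ s_i=r_i,\\
  1,& s_i\ge2,\ s_i>r_i.
 \end{cases}
\]
Counting the edges of each color, and the edges at one vertex, shows that an
embedding can exist only if
\[
 h\mid ns_i\quad\text{for }i\in[k],\qquad
 \sum\nolimits_{i\in[k]}s_i=\lambda\binom{n-1}{h-1}.
\]
Following \cite{BahII}, we call this \emph{admissibility}. We give new proofs
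of the two main theorems of that paper.

\begin{theorem}[{Bahmanian \cite[Theorem~1.1 and Lemma~4.1]{BahII}}]\label{thm:main}
For each embedding $\cF$ there is an embedding $\cF'$ such that, for all
$i\in[k]$,
\[
 c(F_i')=\kappa_i,\qquad \spr(F_i')\le\spr(F_i),
\]
and $\sum_e\varphi(\mult_{F_i'}(e))\le\sum_e\varphi(\mult_{F_i}(e))$ for every
convex $\varphi:\mathbb R\to\mathbb R$. No embedding has fewer than $\kappa_i$
components in color $i$.
\end{theorem}

\begin{theorem}[{Bahmanian \cite[Theorem~1.2]{BahII}}]\label{thm:existence}
If $n\ge\max\{2,h-1\}m$, then an embedding exists exactly when admissibility
holds.
\end{theorem}

In \cite{BahII}, both results are derived from the connected fair detachment
theorem of \cite{BahI}. That theorem is proved by splitting an amalgamated
vertex step by step, using Nash-Williams' lemma on laminar families \cite{NW}
and an analysis of wings, while maintaining seven inductive conditions.
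The proof of Theorem~\ref{thm:existence} there also passes through a nonuniform
factorization theorem, and has separate arguments for $h=2$, $h=3$, and $h\ge4$.

Here we work with colorings of $\lambda K_n^h$ from start to finish and improve
them by \emph{switches} at two vertices. One matching keeps the multiplicities
under control, and a second matching is ours to choose. One choice merges
components, which gives Theorem~\ref{thm:main}. Another evens out degrees, which
reduces Theorem~\ref{thm:existence} to a single greedy allocation for all $h$.
No outside result is used. We do not reprove the general detachment theorem, or
the further criteria in \cite{BahII} for small $n$ and for simple or
equimultiple factors.

The problem goes back to Baranyai's theorem \cite{Baranyai} and to Cameron's
question on extending parallelisms \cite{Cameron}; see \cite{BB,HH,BN} for
equal degrees, \cite{HJRW,Johnson} for connected factors of graphs, and
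\cite[Section~1]{BahII} for a fuller history. Exchanging edges between two
interchangeable vertices is a known technique. For graphs it appears in the work
of Hilton and Johnson \cite{HJ,Johnson} on edge-connected factors and in that of
Bryant, Horsley, and Maenhaut \cite{BHM} on cycle decompositions. The closest
precedent for hypergraphs is Bryant's short proof of Baranyai's theorem
\cite{Bryant}, and Lemma~\ref{lem:degrees} is essentially a case of his result.
Several ideas also come from \cite{BahI,BahII}. A switch amounts to a fair
detachment into two vertices, and our pieces play the role of wings.
The first step of Lemma~\ref{lem:cycle} adapts the wing argument in
\cite[Lemma~4.1]{BahII}, and Section~\ref{sec:large} shortens the estimates and
the allocation in \cite[Lemmas~6.2 and~6.3]{BahII}. Our contribution is to show
that the two-vertex operation, which takes a few lines to construct, controls
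components and multiplicities in all colors together and can replace the
detachment theorem.

Section~\ref{sec:switch} constructs switches. Section~\ref{sec:components}
proves Theorem~\ref{thm:main} and reduces existence to counting.
Section~\ref{sec:large} proves Theorem~\ref{thm:existence}.

\section{Preliminaries and switching}\label{sec:switch}

Different copies of an $h$-set count as different edges. The \emph{incidence
graph} of a hypergraph joins each vertex to the edges containing it, and we call
these connections \emph{incidences}. Components, paths, and cycles are taken in
this graph. In particular, an isolated vertex is a component.

The $m$ vertices of $\cG$ are called \emph{old} and the remaining ones
\emph{new}. The \emph{weight} of an edge or $h$-set is its number of old
vertices. An edge is \emph{old} if it has weight $h$, and \emph{added}
otherwise. An \emph{extension} is any $k$-coloring $\cF=\{F_1,\dots,F_k\}$ of
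$\lambda K_n^h$ that agrees with $\cG$ on the old edges. Its color classes need
not be regular.

Fix an extension and distinct vertices $u,v$ that are both old or both new.
Let $Z$ be the set of added edges containing exactly one of $u,v$, and let $Z_i$
consist of those of color $i$. Since $G_i$ is regular,
\begin{equation}\label{eq:degree}
 \deg_{F_i}(u)-\deg_{F_i}(v)
 =|\{e\in Z_i:u\in e\}|-|\{e\in Z_i:v\in e\}|.
\end{equation}
The \emph{stem} of $e\in Z$ is $e\setminus\{u,v\}$. The sets $S\cup\{u\}$ and
$S\cup\{v\}$ have equal weight, so each stem $S$ belongs to exactly $2\lambda$
edges of $Z$.

A \emph{switch at $u,v$} lets every edge of $Z$ keep its stem and its color, and
gives it one of $u,v$ as its remaining vertex, subject to two conditions on the
edges with any given stem:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda$ of them receive $u$ and $\lambda$ receive $v$;
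\item in each color, the numbers receiving $u$ and $v$ differ by at most one.
\end{enumerate}
By (a), the result is again an extension. Only the degrees of $u$ and $v$ can
change, and their sum is preserved in each color. By (b), the multiplicities of
$S\cup\{u\}$ and $S\cup\{v\}$ in each color are replaced by the floor and ceiling
of their mean. Hence any sequence of switches has the following properties in
every color $i$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The number of edges of each weight is unchanged.
\item Among the $h$-sets of each weight, the largest multiplicity does not rise
and the smallest does not fall.
\item For convex $\varphi$, the sum $\sum_e\varphi(\mult_{F_i}(e))$ does not rise.
\end{enumerate}

\begin{lemma}[Switching]\label{lem:switch}
Let $P$ be any family of disjoint pairs of edges of $Z$. There is a switch at
$u,v$ in which, in every pair of $P$, one edge receives $u$ and the other
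receives $v$.
\end{lemma}

\begin{proof}
For each stem, divide its $2\lambda$ edges into $\lambda$ pairs, putting edges of
the same color together for as long as possible. These pairs form a matching $Q$
on the set $Z$. The union of the matchings $P$ and $Q$ has no odd cycle, so it is
bipartite. Give $u$ to the edges on one side and $v$ to those on the other.
Every pair of $P$ or $Q$ is split. This gives (a), and it gives (b) because at
most one edge with a given stem and color has a $Q$-partner of another color.
\end{proof}

\section{Components and multiplicity spread}\label{sec:components}

\subsection{Minimum component counts}

\begin{lemma}\label{lem:merge}
Let $\cF$ be an embedding, and let $u,v$ be distinct new vertices. Some switch at
$u,v$ gives an embedding $\cF'$ with $c(F_i')\le c(F_i)$ for all $i\in[k]$.
The inequality is strict whenever $u$ lies on a cycle of $F_i$ and $v$ is in
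another component of $F_i$.
\end{lemma}

\begin{proof}
For each color $i$, delete the nodes $u$ and $v$ from the incidence graph of
$F_i$, and call the components of the remaining graph \emph{pieces}. A switch at
$u,v$ changes neither the pieces nor the number of incidences between a piece and
$\{u,v\}$.

By \eqref{eq:degree}, $|Z_i|$ is even. Pair the edges of $Z_i$ within pieces for
as long as possible, and pair the rest of $Z_i$ arbitrarily. Apply
Lemma~\ref{lem:switch} to the pairs from all colors. Half of each $Z_i$ receives
$u$, as before, so the result $\cF'$ is an embedding.

Suppose a piece has at least two incidences with $\{u,v\}$. It contains either an
edge through both $u$ and $v$, or one of our pairs. In both cases it connects $u$
to $v$ in $F_i'$. Such a piece exists if $F_i$ has a path from $u$ to $v$, and
also if $F_i$ has a cycle through $u$ that avoids $v$. The components containing
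neither $u$ nor $v$ are the same in $F_i$ and $F_i'$, so both assertions follow.
\end{proof}

\begin{lemma}\label{lem:cycle}
If $\cF$ is an embedding and $s_i\ge2$, then some new vertex lies on a cycle
of $F_i$.
\end{lemma}

\begin{proof}
This time form pieces by deleting all new vertices from the incidence graph of
$F_i$. Suppose a piece $K$ has exactly one incidence with the new vertices.
Then $K$ contains just one added edge $e$, and $e$ has $h-1\ge1$ old vertices.
Hence $s_i>r_i$, and every old vertex lies in an added edge of color $i$. For a
vertex of $K$, that edge must be $e$. So $K$ has only $h-1$ vertices and contains
no old edge. Its vertices therefore have degree one, contrary to $s_i\ge2$.

Now contract each piece to a single node in the incidence graph of $F_i$, keeping
parallel incidences and discarding isolated nodes. The result is a bipartite
multigraph between pieces and new vertices with minimum degree at least two.
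It contains a cycle, possibly of length two. Since pieces are connected, this
expands to a cycle of $F_i$ through a new vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $\cF$, apply Lemma~\ref{lem:merge} for as long as it can lower the
total number of components, and let $\cF'$ be the final embedding. The
inequalities for spreads and convex sums follow from (S2) and (S3).

If $s_i=1$, color $i$ consists of $n/h$ disjoint edges in every embedding.
Suppose $s_i\ge2$. By Lemma~\ref{lem:cycle}, some new vertex $u$ lies on a cycle
of $F_i'$. Since the process has stopped, all new vertices lie in the component
of $u$. If $s_i>r_i$, every old vertex shares an edge of $F_i'$ with a new vertex,
so $F_i'$ is connected. If $s_i=r_i$, no embedding has an edge of color $i$ with
both old and new vertices. Every embedding then has at least $c(G_i)+1$
components in this color, and $F_i'$ has exactly that many.
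\end{proof}

\subsection{Added-edge counts}

Assume admissibility, and put
\[
 \delta_i=s_i-r_i,\qquad e_i=\frac{ns_i-mr_i}{h},\qquad
 D=\binom{n-1}{h-1}-\binom{m-1}{h-1},\qquad
 M_w=\binom mw\binom{n-m}{h-w}.
\]
Each $e_i$ is a nonnegative integer, because $G_i$ has $mr_i/h$ edges.
There are $\lambda M_w$ edges of weight $w$, and each old vertex lies in
$\lambda D$ added edges. Together with the degree sums, this gives
\begin{equation}\label{eq:totals}
 \sum\nolimits_i\delta_i=\lambda D,\qquad
 \sum\nolimits_{w<h}wM_w=mD,\qquad
 \sum\nolimits_i e_i=\lambda\binom nh-\lambda\binom mh .
\end{equation}
The last quantity is the number of added edges.

\begin{lemma}\label{lem:degrees}
Suppose that in an extension each color $i$ has $e_i$ added edges, of total
weight $m\delta_i$. Then a sequence of switches turns it into an embedding.
\end{lemma}

\begin{proof}
In color $i$, the old vertices have average degree $r_i+\delta_i=s_i$, and the
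new vertices have average degree $(he_i-m\delta_i)/(n-m)=s_i$. By (S1), switches
preserve these averages. If $F_i$ is not $s_i$-regular, there are therefore
vertices $u,v$, both old or both new, with $\deg_{F_i}(u)>s_i>\deg_{F_i}(v)$.
Pair the edges within each $Z_j$, leaving at most one over, and apply
Lemma~\ref{lem:switch}. By \eqref{eq:degree}, the degrees of $u$ and $v$ now
differ by at most one in every color. Thus $\sum_j\sum_x\deg_{F_j}(x)^2$ has
strictly decreased, and repeating the step ends in an embedding.
\end{proof}

The exact spread result \cite[Theorem~4.2]{BahII} also follows, although we do
not need it below.

\begin{corollary}\label{cor:counts}
Assume admissibility, and let $x_{iw}$, for $i\in[k]$ and $0\le w<h$, be
nonnegative integers with
\[
 \sum\nolimits_i x_{iw}=\lambda M_w,\qquad
 \sum\nolimits_w x_{iw}=e_i,\qquad
 \sum\nolimits_w wx_{iw}=m\delta_i .
\]
There is an embedding in which each $F_i$ has $\kappa_i$ components and $x_{iw}$
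edges of weight $w$, and every $h$-set of weight $w<h$ has multiplicity
$\lfloor x_{iw}/M_w\rfloor$ or $\lceil x_{iw}/M_w\rceil$ in $F_i$.
Each spread is then the least possible for these counts.
\end{corollary}

\begin{proof}
For each $w<h$, run $\lambda$ times around a cyclic ordering of the $h$-sets of
weight $w$, giving the first $x_{1w}$ edges color $1$, the next $x_{2w}$ color
$2$, and so on. This extension has the stated multiplicities. Apply the switches
of Lemma~\ref{lem:degrees} and then those in the proof of
Theorem~\ref{thm:main}. By (S1) and (S2), the counts and multiplicity bounds
survive. In any embedding with these counts, the multiplicities of weight $w$ in
color $i$ have mean $x_{iw}/M_w$, so no spread can be smaller.
\end{proof}

\section{Embeddings when \texorpdfstring{$n\ge\max\{2,h-1\}m$}{n >= max(2,h-1)m}}\label{sec:large}

Assume now that $n\ge\max\{2,h-1\}m$. In particular, $M_w>0$ for $0\le w\le h$.
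Put $N=\sum_{w=2}^{h-1}M_w$.

\begin{lemma}\label{lem:estimates}
We have
\begin{align}
 \sum\nolimits_{w=j}^{h-1}wM_w&\le(h-j+1)M_{j-1}
   \qquad\text{for }2\le j\le h-1,\label{eq:tail}\\
 (hm-n)D&\le hN.\label{eq:heavy}
\end{align}
\end{lemma}

\begin{proof}
For $2\le w\le h-1$, the inequality $n-m-h+w\ge(h-2)(m-1)$ gives
\begin{equation}\label{eq:ratio}
 \frac{wM_w}{M_{w-1}}=\frac{(m-w+1)(h-w+1)}{n-m-h+w}\le\frac{h-w+1}{h-2}.
\end{equation}
Thus $2M_2\le2M_1$, and $wM_w\le M_{w-1}$ for $w\ge3$. In particular
$M_1\ge\dots\ge M_{h-1}$. Each of the $h-j$ terms on the left of \eqref{eq:tail}
is therefore at most $M_{j-1}$, except that a term with $w=2$ is at most twice
this. This proves \eqref{eq:tail}.

Inequality \eqref{eq:heavy} is trivial if $n\ge hm$, which covers $h=2$.
For $h=3$, we have $N=(n-m)m(m-1)/2$ and $D=(n-m)(n+m-3)/2$, so
\[
 3N-(3m-n)D=\tfrac12(n-m)(n-2m)(n-3)\ge0.
\]
For $h\ge4$ and $n<hm$, the equality in \eqref{eq:ratio} with $w=2$ gives
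$M_1\le2M_2$. Hence
\[
 (hm-n)D\le mD=\sum\nolimits_{w<h}wM_w
 \le4M_2+\sum\nolimits_{w=3}^{h-1}wM_w\le hN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Necessity was noted in the introduction, so assume admissibility. By
Lemma~\ref{lem:degrees}, it suffices to color the added edges so that color $i$
gets $e_i$ edges of total weight $b_i=m\delta_i$.

Put $p_i=\max\{0,b_i-e_i\}$. Since $he_i=n\delta_i+(n-m)r_i\ge n\delta_i$,
\[
 hp_i\le\max\{0,hm-n\}\,\delta_i\le b_i .
\]
Summing the first inequality and using \eqref{eq:totals} and \eqref{eq:heavy}
gives $\sum_ip_i\le\lambda N$. We color the added edges in order of nonincreasing
weight, in three stages. At any moment, the \emph{room} of color $i$ is $b_i$
minus the weight it has received. By \eqref{eq:totals}, the total room always
equals the total weight of the uncolored added edges.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt]
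\item Give the first $p_1$ edges color $1$, the next $p_2$ color $2$, and so on.
All of these have weight at least two, since $\sum_ip_i\le\lambda N$.
No room becomes negative, since $(h-1)p_i\le b_i$.

\item Give each further edge of positive weight to any color with enough room
for it. An edge of weight one always fits, as the total room is positive.
Suppose an edge of weight $j\ge2$ does not, and let $L$ be the number of colors
with $b_i>0$. Each of them has room at most $j-1$. The current edge and all edges
of weight $j-1$ are uncolored, so
\[
 (j-1)L>(j-1)\lambda M_{j-1}.
\]
On the other hand, each of these $L$ colors has received weight at least
$m-j+1\ge h-j+1$, all from edges of weight at least $j$. By \eqref{eq:tail},
\[
 (h-j+1)L\le(h-j+1)\lambda M_{j-1}.
\]
The two bounds on $L$ are incompatible, so every edge fits.

\item The total room is now zero, so color $i$ has received weight exactly
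$b_i$. At least $p_i$ of its edges have weight at least two, so it has received
at most $b_i-p_i\le e_i$ edges. By the last identity in \eqref{eq:totals}, the
edges of weight zero are exactly enough to bring each color $i$ up to $e_i$
added edges.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BahI}
A.~Bahmanian, \emph{Connected fair detachments of hypergraphs I},
arXiv:2009.09674.

\bibitem{BahII}
A.~Bahmanian, \emph{Connected fair detachments of hypergraphs II},
arXiv:2610.07287 (2026).

\bibitem{BN}
A.~Bahmanian and M.~Newman, \emph{Extending factorizations of complete uniform
hypergraphs}, Combinatorica \textbf{38} (2018), 1309--1335.

\bibitem{Baranyai}
Zs.~Baranyai, \emph{On the factorization of the complete uniform hypergraph},
Infinite and Finite Sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai \textbf{10},
North-Holland, 1975, 91--108.

\bibitem{BB}
Zs.~Baranyai and A.~E.~Brouwer, \emph{Extension of colourings of the edges of a
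complete (uniform hyper)graph}, Report ZW 91/77, Mathematisch Centrum,
Amsterdam, 1977.

\bibitem{Bryant}
D.~Bryant, \emph{On almost-regular edge colourings of hypergraphs},
Electron. J. Combin. \textbf{23}(4) (2016), Paper P4.7.

\bibitem{BHM}
D.~Bryant, D.~Horsley, and B.~Maenhaut, \emph{Decompositions into $2$-regular
subgraphs and equitable partial cycle decompositions},
J. Combin. Theory Ser. B \textbf{93} (2005), 67--72.

\bibitem{Cameron}
P.~J.~Cameron, \emph{Parallelisms of Complete Designs},
London Math. Soc. Lecture Note Ser. \textbf{23}, Cambridge University Press, 1976.

\bibitem{HH}
R.~H\"aggkvist and T.~Hellgren, \emph{Extensions of edge-colourings in
hypergraphs I}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1,
J\'anos Bolyai Math. Soc., 1993.

\bibitem{HJ}
A.~J.~W.~Hilton and M.~Johnson, \emph{An algorithm for finding factorizations of
complete graphs}, J. Graph Theory \textbf{43} (2003), 132--136.

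\bibitem{HJRW}
A.~J.~W.~Hilton, M.~Johnson, C.~A.~Rodger, and E.~B.~Wantland,
\emph{Amalgamations of connected $k$-factorizations},
J. Combin. Theory Ser. B \textbf{88} (2003), 267--279.

\bibitem{Johnson}
M.~Johnson, \emph{Amalgamations of factorizations of complete graphs},
J. Combin. Theory Ser. B \textbf{97} (2007), 597--611.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, \emph{Amalgamations of almost regular
edge-colourings of simple graphs}, J. Combin. Theory Ser. B \textbf{43} (1987),
322--342.

\end{thebibliography}

\end{document}
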